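# Exponential convergence for viscous Hamilton–Jacobi equations with quadratic growth: a necessary and sufficient condition and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study locally parabolic equations with a convex, quadratically growing Hamiltonian on an arbitrary domain. Robertson and Xing proved large time convergence, without a rate, under a Lyapunov condition and several further hypotheses. We prove that a weaker Lyapunov condition alone gives exponential convergence of the minimal solution. In their class of equations this weaker condition is also necessary. Under their Lyapunov condition we show that the exact rate is the spectral gap of the linearized operator, and we obtain an expansion up to twice that rate. We also prove convergence of the associated backward SDEs with a rate, on time windows that grow with the horizon.

## 1. Introduction

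Let $E\subset\mathbb R^d$ be open and connected. We write $x\to\partial E$ when $x$ leaves every compact subset of $E$, and $|p|_A^2=p\cdot A(x)p$. Consider classical solutions, continuous up to $t=0$, of

$$\partial_tv=F[v]:=\tfrac12\operatorname{tr}(AD^2v)+H(x,\nabla v),\qquad v(0,\cdot)=v_0\in C(E).\tag{1.1}$$

The following is assumed throughout.

**(H)** $A\in C^2(E)$ is symmetric and positive definite at each point. $H$ is locally Lipschitz, and $|H(x,p)|\le C_K(1+|p|^2)$ for $x$ in each compact $K\subset E$. For some $\kappa>0$, the map $p\mapsto H(x,p)-\frac\kappa2|p|_A^2$ is convex for every $x$.

Some results also use an upper bound.

**(U)** For some $\bar\kappa$, the map $p\mapsto H(x,p)-\frac{\bar\kappa}2|p|_A^2$ is concave for every $x$, and $\nabla_pH$ is locally Lipschitz.

In the model case

$$H(x,p)=\tfrac12p\cdot\bar A(x)p+B(x)\cdot p+V(x),\tag{1.2}$$

the convexity and concavity conditions read $\bar A\ge\kappa A$ and $\bar A\le\bar\kappa A$.

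Define the generalized principal eigenvalue

$$\lambda^*=\inf_{\chi\in C^2(E)}\ \sup_EF[\chi].$$

We use two Lyapunov conditions.

**(G)** There is $\phi\in C^2(E)$ with $\limsup_{x\to\partial E}F[\phi]<\lambda^*$.

**(G$_\infty$)** There is $\phi\in C^2(E)$ with $F[\phi]\to-\infty$ as $x\to\partial E$.

By (2.2) below, $\lambda^*>-\infty$. Hence (G$_\infty$) implies (G), and (G) implies that $\lambda^*$ is finite.

### Previous results

Ichihara and Sheu [10] proved large time convergence for $E=\mathbb R^d$ and $A=I$. Robertson and Xing [16] treated (1.2) on star-shaped domains, with $\kappa A\le\bar A\le\bar\kappa A$. Their further hypotheses are the following, with limits taken as $x\to\partial E$. The first four are their Assumptions 2.2, 2.4, 2.6 and 2.8.

- **(R1)** (G$_\infty$) holds for some $\phi_0\ge0$.
- **(R2)** The diffusion with covariance $A$ and drift $B+\bar A\nabla\phi_0$ does not explode.
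- **(R3)** $\phi_0\to\infty$, and $F[\delta\phi_0]\to-\infty$ for some $\delta>1$.
- **(R4)** There are $\psi_0$ and $\alpha>0$ with $F[\psi_0]\to\infty$, $\phi_0-\psi_0\to\infty$, $\psi_0\ge-C(1+\phi_0)$ and $F[\delta\phi_0]+\alpha(\delta\phi_0-\psi_0)\le C$.
- **(R5)** $|v_0|\le\phi_0+C$.

For the ergodic pair $(\hat\lambda,\hat v)$ they prove that $v(t,\cdot)-\hat\lambda t-\hat v$ converges to a constant in $C^1_{\rm loc}$ (their Theorem 2.11). They also prove convergence of the associated backward SDEs on fixed time windows (their Theorem 2.9). Neither result has a rate. To my knowledge these remain the best results for (1.2) on general domains.

Convergence without a rate is known on $\mathbb R^d$ for power-type Hamiltonians with coercive potentials [3, 9, 15]. Exponential rates are known under other structural assumptions:

- for Lipschitz nonlinearities with weakly dissipative drift [7, 8];
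- for control problems on $\mathbb R^d$ amenable to coupling by reflection [4];
- for relative value iteration with compact controls, uniform ellipticity, and stability uniform over the controls [1];
- for nonlinear Markov semigroups satisfying Harris-type conditions [18].

When $\bar A=\kappa A$, the Cole–Hopf transform makes the model equation linear. See [2] for criteria for exponential ergodicity in that case.

### New results

A solution of (1.1) is *minimal* if it lies below every supersolution with initial value at least $v_0$.

**Theorem 1 (exponential convergence).** Assume (G). The equation $F[\hat v]=\lambda^*$ has a $C^2$ solution, unique up to an additive constant, which can be normalized so that $\hat v\le\phi$. Put $W=e^{\kappa(\phi-\hat v)}\ge1$.

There is $\rho>0$ with the following property. For every continuous $v_0$ with $\sup(v_0-\phi)<\infty$, the minimal solution $v$ exists. For some constants $c$ and $C$, the function $h=v-\lambda^*t-\hat v$ satisfies

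$$\big|e^{\kappa(h(t,x)-c)}-1\big|\le Ce^{-\rho t}W(x)\qquad(t\ge0,\ x\in E),\tag{1.3}$$

$$\|h(t,\cdot)-c\|_{C^1(K)}=O(e^{-\rho t})\qquad\text{for every compact }K\subset E.\tag{1.4}$$

No lower bound on $v_0$ is needed, and (U) is not used.

**Theorem 2 (necessity).** Assume (U). Suppose that one minimal solution satisfies $v(t,\cdot)-\lambda t-\psi=O(e^{-\rho t})$ locally uniformly, for some $\lambda\in\mathbb R$, $\psi\in C(E)$ and $\rho>0$. Suppose also that $\limsup_{x\to\partial E}(v_0-\psi)<0$. Then $\lambda=\lambda^*$ and (G) holds.

Under (G), any $v_0$ with $v_0-\hat v\to-\infty$ gives such a solution. So under (U), condition (G) is equivalent to the existence of such a solution. The condition on $v_0-\psi$ rules out the stationary case $v_0=\psi$.

Under (U) and (G), let

$$L=\tfrac12\operatorname{tr}(AD^2)+\nabla_pH(x,\nabla\hat v)\cdot\nabla .$$

We show in Section 5 that its diffusion $X$ is positive recurrent. Let $P_t$ be its semigroup and $m$ its invariant law. Let $\mathcal B$ be the space of continuous $f:E\to\mathbb C$ with $\|f\|:=\sup|f|/W<\infty$. In the next two theorems, $v_0$, $h$ and $c$ are as in Theorem 1.

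**Theorem 3 (exact rate).** Assume (U) and (G$_\infty$). Then $P_t$ is compact on $\mathcal B$ for $t>0$. The spectral radius of $P_1$ on $\{f:m(f)=0\}$ equals $e^{-\mu}$ for some $\mu\in(0,\infty]$. Moreover:

(a) Estimates (1.3) and (1.4) hold for every $\rho<\mu$.

(b) For every $\beta\in(0,2\mu)$ there is a function $\zeta$ such that
$$\|h(t,\cdot)-c-P_t\zeta\|_{C^1(K)}=O(e^{-\beta t})\qquad\text{for every compact }K.$$
Here $\zeta$ is a finite, possibly empty, sum of generalized eigenfunctions of $L$ with eigenvalues in $\{\mu\le-\operatorname{Re}z\le\beta\}$.

(c) If $\mu<\infty$, there are $v_0\in\hat v+C_c(E)$ and a compact $K$ such that
$$\liminf_{t\to\infty}e^{\mu t}\max_K|h(t,\cdot)-c|>0.$$

For a compact $K$ and $r\ge2$, put

$$J(r)=\sup_{x\in K,\ T\ge r}\mathbb E_x\int_0^{T-r}|\nabla h|_A^2(T-s,X_s)\,ds,$$

$$S(r)=\sup_{x\in K,\ T\ge r}\mathbb E_x\sup_{s\le T-r}|h(T-s,X_s)-h(T,x)|.$$

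These measure the distance between the finite-horizon and ergodic backward SDEs [16, Remark 2.10].

**Theorem 4 (growing windows).** Assume (U) and (G), and suppose $(\hat v-v_0)^+\in L^p(m)$ for some $p\ge1$. Then $J(r)\to0$ and $S(r)\to0$. If $p>1$, the convergence is exponential. If $p>1$ and $\phi$ satisfies (G$_\infty$), then $J(r)=O(e^{-2\rho r})$ and $S(r)=O(e^{-\rho r})$ for every $\rho<\mu$.

The solution studied in [16] is the minimal one, by the following criterion.

**Proposition 5.** Let $\sup F[\phi]<\infty$, and let $v$ solve (1.1) with $v\le\phi+C_T$ on $[0,T]\times E$ for every $T$. Then $v$ is minimal in either of these cases:

(i) there is $\phi_1\in C^2(E)$ with $\sup F[\phi_1]<\infty$ and $\phi_1-\phi\to\infty$ as $x\to\partial E$;

(ii) (U) holds, and the diffusion with covariance $A$ and drift $\nabla_pH(x,\nabla\phi)$ does not explode.

Condition (R3) implies (i), and (R2) gives (ii). The consequences for [16] are as follows.

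- Their Theorem 2.11 holds for the minimal solution under (R1) alone, with the exact exponential rate. Either (R2) or (R3) makes that solution unique in their class. Conditions (R4) and the lower bound in (R5) are unnecessary.
- Their Theorem 2.9 holds without (R2) and (R4), with rates, and on growing windows. The integrability hypothesis is checked at the end of Section 7.

The main tool is that the equation for $e^{\kappa v}$ is sublinear, so supersolutions can be added. The exponential transforms themselves come from [10, 11, 16]. Section 4 follows the Lyapunov and local contraction scheme of Harris' theorem [6, 18].

## 2. Minimal solutions and sublinearity

Fix smooth bounded domains $D_n\Subset D_{n+1}$ exhausting $E$. We use these standard local facts; see [12, Chapters III–V] and [13, Chapters VI–VII].

- **(S1)** On $D_n$, the equation $\partial_tv=F[v]$ is solvable for any continuous data on the parabolic boundary. Classical sub- and supersolutions obey the comparison principle on every open set $D\Subset E$.
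- **(S2)** A locally bounded family of solutions is locally bounded in $C^{1+\alpha/2,2+\alpha}$ for $t>0$. These estimates are invariant under time translation.
- **(S3)** Linear equations $\partial_tz=\frac12\operatorname{tr}(AD^2z)+b\cdot\nabla z+f$ with locally bounded $b$ satisfy interior gradient estimates in terms of $\sup|z|+\sup|f|$. For $f=0$ they satisfy the strong maximum principle and the parabolic Harnack inequality. The constants depend on $b$ only through its local bound.

Locally in $x$, (H) gives

$$\tfrac\kappa2|p|_A^2-C(1+|p|)\le H(x,p)\le C(1+|p|^2).\tag{2.1}$$

For a ball $O=B_r(y)\Subset E$, put $q=1-|x-y|^2/r^2$ and $w_O=\frac2\kappa\log q$. Since $\nabla q\ne0$ on $\partial O$, (2.1) gives

$$F[w_O]\ge\frac{|\nabla q|_A^2}{\kappa q^2}-\frac Cq\ge-C_O\quad\text{in }O.$$

For any $\chi\in C^2(E)$, the function $\chi-w_O$ has an interior minimum. At that point $F[\chi]\ge F[w_O]$, so

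$$\sup_OF[\chi]\ge-C_O.\tag{2.2}$$

**Lemma 6.** Suppose there is a supersolution $\bar v$ on $[0,\infty)\times E$ with $\bar v(0)\ge v_0$. Then the minimal solution $v$ exists and has the following property.

**(M)** Let $0\le s<t$, and let $K\subset E$ be compact, possibly empty. Let $U\in C([s,t]\times E)$ be a supersolution on $(s,t]\times(E\setminus K)$. If $U\ge v$ on $\{s\}\times E$ and on $[s,t]\times K$, then $U\ge v$ on $[s,t]\times E$.

*Proof.* Let $v^{n,j}$ solve the equation on $D_n$ with parabolic boundary data $v_0(x)-jt$. It decreases in $j$. For every ball $O\Subset D_n$, comparison gives

$$v^{n,j}\ge\min_{\bar O}v_0+w_O-C_Ot\quad\text{in }O.\tag{2.3}$$

By (S2), $v^n=\lim_jv^{n,j}$ is a solution in $D_n$. It is continuous at $t=0$ with value $v_0$, by (2.3) on small balls and $v^n\le v^{n,0}$.

We claim that $v^n$ satisfies (M) in $D_n$, for $K\subset D_n$ and $U$ continuous up to $\partial D_n$. Indeed, the continuous functions $(v^{n,j}-U)^+$ decrease to zero on the compact set

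$$(\{s\}\times\bar D_n)\cup([s,t]\times(\partial D_n\cup K)).$$

By Dini's theorem the convergence is uniform. Comparison on $D_n\setminus K$ proves the claim.

The claim gives $v^n\le v^{n+1}\le\bar v$. By (S2), $v=\lim_nv^n$ is a solution for $t>0$.

For $O=B_r(y)$, choose $C_1$ and then $C_2$ large. Then $\max_{\bar O}v_0+C_1|x-y|^2+C_2t$ is a supersolution in $O$ that exceeds $\bar v$ on $[0,1]\times\partial O$. It therefore bounds $v^n$ on $[0,1]\times O$ for all large $n$. Together with (2.3), this gives continuity of $v$ at $t=0$.

Finally, (M) follows from the claim and $v^n\le v$. Taking $K=\emptyset$ shows that $v$ is minimal. ∎

Given a *gauge* $(\psi,\lambda)\in C^2(E)\times\mathbb R$, put $u=e^{\kappa(v-\psi-\lambda t)}$. Equation (1.1) becomes $\partial_tu=N[u]$, where

$$N[u]=\kappa u\big(F[\psi+\kappa^{-1}\log u]-\lambda\big)=\tfrac12\operatorname{tr}(AD^2u)+\kappa u\,G\Big(x,\frac{\nabla u}{\kappa u}\Big),\tag{2.4}$$

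$$G(x,p)=\tfrac12\operatorname{tr}(AD^2\psi)+H(x,\nabla\psi+p)-\tfrac\kappa2|p|_A^2-\lambda .$$

By (H), $G$ is convex in $p$. So the last term of (2.4) is convex and homogeneous of degree one in $(u,\nabla u)$. For positive functions and $a>0$,

$$N[u_1+u_2]\le N[u_1]+N[u_2],\qquad N[au]=aN[u].\tag{2.5}$$

In particular, sums of positive supersolutions are supersolutions.

Write $T_tf$ for the minimal positive solution of $\partial_tu=N[u]$ with initial value $f>0$. By (M) and (2.5), $T_t$ is a monotone, positively homogeneous and subadditive semigroup.

## 3. The ergodic solution

Assume (G). Fix $\gamma>0$ and a nonempty compact set $K_0$ such that

$$\kappa(F[\phi]-\lambda^*)\le-\gamma\quad\text{on }E\setminus K_0.\tag{3.1}$$

**Lemma 7.** The equation $F[\psi]=\lambda^*$ has a $C^2$ solution. For every such solution, $\psi-\phi$ is bounded above, and $\psi+\lambda^*t$ is a minimal solution.

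*Proof. Existence.* This part follows the usual scheme; compare [11].

Let $\lambda_n=\lambda^*+1/n$, and choose $\chi_n$ with $F[\chi_n]\le\lambda_n$. By (2.1), a suitable affine function $w_0=jx_1-C$ satisfies $F[w_0]\ge\lambda_n$ and $w_0\le\chi_n$ on $\bar D_n$.

Let $v$ solve the parabolic equation on $D_n$ with data $w_0+\lambda_nt$. By comparison, $v-\lambda_nt$ is nondecreasing in $t$ and is at most $\chi_n$. By (S2) it converges to a solution $w_n$ of $F[w_n]=\lambda_n$ in $D_n$.

On a fixed small ball, (2.1) shows that $e^{\kappa w_n}$ is a supersolution of a linear elliptic equation. For large $j$, it also shows that $e^{jw_n}$ is a subsolution of one. The coefficients are bounded independently of $n$.

Apply the weak Harnack inequality [5, Theorem 9.22] to $e^{\kappa w_n}$. Apply the local maximum principle [5, Theorem 9.20], which holds with every positive integrability exponent, to $e^{jw_n}$. Together they bound the oscillation of $w_n$ on a smaller ball. Hence, for a fixed $x_0$, the functions $w_n-w_n(x_0)$ are locally bounded. By (S2), a subsequence converges to a solution of $F[\psi]=\lambda^*$.

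*Upper bound and minimality.* Let $\psi$ be any solution. Subtract a constant so that $\psi\le\phi$ on $K_0$. Use the gauge $(\phi,\lambda^*)$, and set

$$y=e^{\kappa(\psi-\phi)},\qquad f=\min(1,y),\qquad u(t)=T_tf.$$

Then $N[y]=0$, and $N[1]\le-\gamma$ off $K_0$.

Minimality gives $u\le y$, so $u\le1$ on $K_0$. Then (M) gives $u\le1$ everywhere. Thus $T_tf\le f$, and $u$ is nonincreasing in $t$.

Suppose $u(s)\ne u(t)$ for some $0<s<t$. The strong maximum principle gives $u(t+1)<u(s+1)$ throughout $E$. The function $w=\int_{s+1}^{t+1}u(r)\,dr$ is positive, bounded and $C^2$. By (2.4) and Jensen's inequality,

$$N[w]\le\int_{s+1}^{t+1}N[u(r)]\,dr=u(t+1)-u(s+1)<0.$$

Now $N[w+\varepsilon]\le N[w]+\varepsilon N[1]$. The right side is at most $-\varepsilon\gamma$ off $K_0$. For small $\varepsilon$ it is also uniformly negative on $K_0$. Since $w$ is bounded, $N[w+\varepsilon]\le-\eta(w+\varepsilon)$ on $E$ for some $\eta>0$. This says that

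$$F[\phi+\kappa^{-1}\log(w+\varepsilon)]\le\lambda^*-\eta/\kappa,$$

contradicting the definition of $\lambda^*$.

Hence $u(t)=f$ for all $t$, so $f\in C^2$ and $N[f]=0$. Since $f\le y$ with equality on $K_0$, the strong maximum principle gives $f=y$. Thus $\psi\le\phi$ and $T_ty=y$. ∎

## 4. Proof of Theorem 1

Fix a solution $\hat v\le\phi$ from Lemma 7, and use the gauge $(\hat v,\lambda^*)$. Positive constants are then minimal solutions.

By (3.1), $N[W]\le-\gamma W$ off $K_0$, and $N[W]\le-\gamma W+\gamma M$ on $E$ for some $M>0$. So $e^{-\gamma t}W+M(1-e^{-\gamma t})$ is a supersolution, and

$$T_tW\le e^{-\gamma t}W+M.\tag{4.1}$$

Since $u_0=e^{\kappa(v_0-\hat v)}\le CW$, the minimal solution $u(t)=T_tu_0=e^{\kappa h(t)}$ exists, and $\sup_t\|u(t)\|<\infty$.

**Step 1: bounds on $K_0$ propagate.** Fix a sign $\pm$, a real number $q$ and a time $s\ge0$. Put $a=\|(u(s)-q)^\pm\|$. If $\pm(u-q)\le0$ on $[s,t]\times K_0$, then

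$$(u(t)-q)^\pm\le ae^{-\gamma(t-s)}W.\tag{4.2}$$

We may assume $q>0$, since otherwise the statement is vacuous or trivial. For the sign $+$, apply (M) to $u$ with $U=q+ae^{-\gamma(\cdot-s)}W$. For the sign $-$, apply (M) to the minimal solution $q$ with $U=u+ae^{-\gamma(\cdot-s)}W$.

Choose $\tau$ with $e^{-\gamma\tau}(W+M)\le\frac12$ on $K_0$. Suppose $\pm(u-q)\le0$ on $[s,s+\tau]\times K_0$. Use (4.2) at time $s+\tau$, and then subadditivity and (4.1). For all $t\ge s+\tau$ this gives

$$(u(t)-q)^\pm\le a\big(e^{-\gamma(t-s)}W+e^{-\gamma\tau}M\big).\tag{4.3}$$

On $K_0$, the right side is at most $a/2$.

**Step 2: a linear equation.** Apply (4.3) with the sign $-$, $s=0$ and $q=\min_{[0,\tau]\times K_0}u>0$. Since $a\le q$,

$$u(t)\ge q\big(\tfrac12-e^{-\gamma t}W\big)\qquad(t\ge\tau).$$

Thus $h$ is bounded on $[0,\infty)\times D$ for every $D\Subset E$. By (S2), $\nabla h$ is bounded on $[1,\infty)\times D$.

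In the present gauge $G(x,0)=0$. Hence (2.4) can be written as

$$\partial_tu=\tfrac12\operatorname{tr}(AD^2u)+b(t,x)\cdot\nabla u,\tag{4.4}$$

with $b$ bounded on each $[1,\infty)\times D$.

**Step 3: contraction.** Let $\overline u(s)$ and $\underline u(s)$ be the supremum and infimum of $u$ on $[s,\infty)\times K_0$. Put

$$\omega(s)=\overline u(s)-\underline u(s),\qquad\xi(s)=\max\big\{\|(u(s)-\overline u(s))^+\|,\ \|(u(s)-\underline u(s))^-\|\big\}.$$

Fix $s$ and omit it from the notation. By (4.2),

$$\underline u-\xi e^{-\gamma(t-s)}W\le u(t)\le\overline u+\xi e^{-\gamma(t-s)}W\qquad(t\ge s).\tag{4.5}$$

Fix a connected open set $D$ with $K_0\subset D\Subset E$, and a point $x_0\in K_0$. For $\sigma\ge1$, to be chosen, put

$$t_1=s+\sigma,\qquad\eta=e^{-\gamma\sigma}\sup_DW,\qquad\Delta=\sigma+2+\tau .$$

The functions $\overline u+\eta\xi-u$ and $u-\underline u+\eta\xi$ are nonnegative solutions of (4.4) on $[t_1,\infty)\times D$. One of them is at least $\omega/2$ at $(t_1+1,x_0)$. By Harnack's inequality, that one is at least $2\nu\omega$ on $[t_1+2,t_1+2+\tau]\times K_0$. Here $\nu\in(0,1)$ is independent of $s$ and $\sigma$.

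Suppose it is the first; the other case is symmetric. Then $u\le q:=\overline u+\eta\xi-2\nu\omega$ on that set. By (4.5),

$$\|(u(t_1+2)-q)^+\|\le\eta\xi+2\nu\omega .$$

So (4.3) gives $u\le\overline u-\nu\omega+2\eta\xi$ on $[s+\Delta,\infty)\times K_0$. In either case, using (4.5) for the second inequality,

$$\omega(s+\Delta)\le(1-\nu)\omega(s)+2\eta\xi(s),\qquad\xi(s+\Delta)\le\omega(s)+\eta\xi(s).$$

Choose $\sigma$ so that $\eta\le\nu/12$. Then $Z=\omega+\frac\nu2\xi$ satisfies

$$Z(s+\Delta)\le(1-\tfrac\nu2)Z(s).$$

Thus $\overline u(s)$ and $\underline u(s)$ have a common limit $\ell$, which is positive by Step 2. By (4.5),

$$\|u(t)-\ell\|\le CZ(0)e^{-\rho t}.\tag{4.6}$$

This is (1.3) with $c=\kappa^{-1}\log\ell$. Applying (S3) to $u-\ell$ gives (1.4).

**Step 4: uniformity.** The constants $C$ and $\rho$ in (4.6) depend on $u$ only through the bound for $b$ on $[1,\infty)\times D$.

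After some time $t_0$, we have $|h-c|\le1$ on a fixed neighbourhood of $\bar D$. By (S2), $b$ then has a bound on $[t_0+1,\infty)\times D$ that does not depend on $v_0$. Restarting at $t_0$ shows that $\rho$ can be chosen independently of $v_0$.

Likewise, if $\sup|u_0-1|\le\varepsilon\le\frac12$, then $|u-1|\le\varepsilon$ everywhere. Hence

$$\|u(t)-\ell\|\le C\varepsilon e^{-\rho t},\qquad\text{with }C,\rho\text{ independent of }u_0\text{ and }\varepsilon.\tag{4.7}$$

Finally, let $\psi$ be another solution of $F[\psi]=\lambda^*$. By Lemma 7 we may take $v_0=\psi$, and then $h(t)=\psi-\hat v$ for all $t$. So $\psi-\hat v$ is constant. ∎

## 5. The linearized diffusion, uniqueness and necessity

When (U) is assumed, enlarge $\bar\kappa$ so that $k:=\bar\kappa/\kappa\ge2$. For $\psi\in C^2(E)$ put

$$L^\psi=\tfrac12\operatorname{tr}(AD^2)+\nabla_pH(x,\nabla\psi)\cdot\nabla .$$

By (H) and (U),

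$$F[\psi+h]=F[\psi]+L^\psi h+Q(x,\nabla h),\qquad\tfrac\kappa2|p|_A^2\le Q(x,p)\le\tfrac{\bar\kappa}2|p|_A^2.\tag{5.1}$$

In the gauge $(\psi,\lambda)$ this becomes

$$L^\psi u\le N[u]-\kappa(F[\psi]-\lambda)u\le k^{-1}u^{1-k}L^\psi(u^k).\tag{5.2}$$

Suppose $F[\psi]=\lambda$, and let $P_t$ be the semigroup of the $L^\psi$-diffusion killed at explosion. Then

$$P_tf\le T_tf\le\big(P_t(f^k)\big)^{1/k}.\tag{5.3}$$

The first inequality follows from (5.2), Itô's formula and Fatou's lemma.

We use the second only when $f^k$ is dominated by a $C^2$ function $\Phi$ with $L^\psi\Phi\le C\Phi$. In that case $P_t(f^k)$ is a classical solution of the linear equation with initial value $f^k$. By (5.2) its $k$-th root is a supersolution, and minimality applies.

Now assume also (G), and take $(\psi,\lambda)=(\hat v,\lambda^*)$. Since $1=T_t1\le(P_t1)^{1/k}$, the diffusion $X$ does not explode. Since $LW\le N[W]\le-\gamma$ off $K_0$, its mean hitting time of $K_0$ is at most $W/\gamma$. Hence $X$ is positive recurrent, and $m$ has a positive density [14, Chapter 4]. In particular, $(\lambda^*,\hat v)$ is the ergodic pair of [16, Proposition 2.3].

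We have

$$P_tW\le e^{-\gamma t}W+M,\qquad m(W)\le M.\tag{5.4}$$

The first bound follows from (4.1) and (5.3). For the second, use $m(W\wedge n)\le m((e^{-\gamma t}W+M)\wedge n)$, and let $t\to\infty$ and then $n\to\infty$.

For compact $K$ and $t_0>0$, we also have

$$\sup_KP_tf\le C_{K,t_0}\,m(f)\qquad(f\ge0,\ t\ge t_0).\tag{5.5}$$

Indeed, for bounded continuous $f$ and a fixed ball $O$, Harnack's inequality gives $\sup_KP_tf\le C\inf_OP_{t+1}f\le Cm(f)/m(O)$. This is an inequality between measures, so it extends to all Borel $f\ge0$.

### Proof of Proposition 5

Use the gauge $(\phi,\lambda)$ with $\lambda\ge\sup F[\phi]$. In case (i), take also $\lambda\ge\sup F[\phi_1]$. Let $\tilde u$ correspond to $v$, and $u$ to the minimal solution. Then $\tilde u\le C$ on $[0,T]\times E$.

In case (i), put
$$z_n=e^{\kappa(\phi_1-\phi)}\big/\min_{\partial D_n}e^{\kappa(\phi_1-\phi)}.$$
In case (ii), put
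$$z_n=(e^t\,\mathbb E_xe^{-\tau_n})^{1/k},$$
where $\tau_n$ is the exit time of the $L^\phi$-diffusion from $D_n$.

In both cases $z_n$ is a positive supersolution in $D_n$; in case (ii) this follows from (5.2). Also $z_n\ge1$ on $\partial D_n$, and $z_n\to0$ pointwise. Comparison gives $\tilde u\le u+Cz_n$ on $[0,T]\times D_n$. Hence $\tilde u=u$. ∎

### Proof of Theorem 2

By (S2), $\psi\in C^2$ and $F[\psi]=\lambda$. Use the gauge $(\psi,\lambda)$, and let $X$ be the $L^\psi$-diffusion.

By hypothesis, $u=1+O(e^{-\rho t})$ locally uniformly, and $u_0^k\le1-\delta$ off a nonempty compact set $K$, for some $\delta>0$. In particular $u_0$ is bounded. By minimality, so is $u$.

*Non-explosion.* Let $\Omega_0$ be the event that $X$ never explodes. Letting $t\to\infty$ in (5.3) gives $\mathbb P_x(\Omega_0)\ge1/\sup u_0^k$ for every $x$. Let $\tau_n$ be the exit time from $D_n$. By the strong Markov property, the same lower bound holds for $\mathbb P_x(\Omega_0\mid\mathcal F_{\tau_n})$. Lévy's zero–one law gives $\mathbb P_x(\Omega_0)=1$.

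*Exponential moments.* Let $\sigma$ be the hitting time of $K$. By (5.2), $u^k$ is a bounded subsolution of the linear equation. Optional stopping gives

$$u^k(t,x)\le1-\delta\,\mathbb P_x(\sigma>t)+C_K\,\mathbb E_x[e^{-\rho(t-\sigma)};\sigma\le t].$$

Also $u^k(t,x)\ge1-C_xe^{-\rho t}$, with $C_x$ locally bounded. Therefore

$$\delta\,\mathbb P_x(\sigma>t)\le C_xe^{-\rho t}+C_K\,\mathbb E_x[e^{-\rho(t-\sigma)};\sigma\le t].$$

For $0<\eta\le\rho/2$, put $I_R=\int_0^Re^{\eta t}\,\mathbb P_x(\sigma>t)\,dt$, so that $\mathbb E_xe^{\eta(\sigma\wedge R)}=1+\eta I_R$. Multiply the last inequality by $e^{\eta t}$ and integrate over $[0,R]$:

$$\delta I_R\le\frac{2C_x}\rho+\frac{2C_K}\rho(1+\eta I_R).$$

Choose also $\eta\le\delta\rho/(4C_K)$, which does not depend on $x$. Letting $R\to\infty$ shows that $w(x)=\mathbb E_xe^{\eta\sigma}$ is locally bounded. By the strong Markov property and interior regularity, $w$ is $C^2$ off $K$ and satisfies $L^\psi w=-\eta w$ there.

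Take $\phi\in C^2(E)$ equal to $\psi+\bar\kappa^{-1}\log w$ off a compact neighbourhood of $K$. By (5.1), $F[\phi]\le\lambda-\eta/\bar\kappa$ there.

It remains to show $\lambda=\lambda^*$. Clearly $\lambda^*\le\lambda$. Suppose $F[\chi]\le\lambda-\varepsilon$ for some $\chi$ and $\varepsilon>0$. By (5.2), $y=e^{\kappa(\chi-\psi)}$ satisfies $L^\psi y\le-\kappa\varepsilon y$. So $e^{\kappa\varepsilon t}y(X_t)$ is a positive supermartingale, and $y(X_t)\to0$ almost surely. This is impossible, because $X$ visits $K$ at arbitrarily large times. ∎

## 6. Proof of Theorem 3

Assume (U) and (G$_\infty$), and use the gauge $(\hat v,\lambda^*)$. For $0<\theta\le1$, convexity of $F$ gives

$$N[W^\theta]/W^\theta\le\kappa\theta(F[\phi]-\lambda^*)\to-\infty\qquad(x\to\partial E).\tag{6.1}$$

### The linear semigroup

Compactness under a Lyapunov condition of this kind is well known; compare [17]. We include a proof.

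Given $\Gamma>0$, choose a compact set $K$ off which $LW\le-\Gamma W$. Split according to whether $X$ hits $K$ by time $t/2$. The strong Markov property, (5.4) and (5.5) give

$$\|P_tf\|\le C_{\Gamma,t}\,m(|f|)+(1+M)e^{-\Gamma t/2}\|f\|.\tag{6.2}$$

Let $(f_j)$ be bounded in $\mathcal B$. By (S3), a subsequence of $P_tf_j$ converges locally uniformly. By dominated convergence it converges in $L^1(m)$. Since $\Gamma$ is arbitrary, (6.2) shows that $P_{2t}f_j$ is Cauchy in $\mathcal B$ along this subsequence. So $P_t$ is compact for all $t>0$.

Suppose $P_1f=zf$ with $|z|\ge1$ and $m(f)=0$. Then $|f|\le|P_1f|\le P_1|f|$, and integration against $m$ forces equality. The law of $X_1$ has full support, so $f$ has constant argument. Hence $f=0$. This proves $\mu>0$.

For $\beta>0$, let $\Pi$ be the Riesz projection of $P_1$ for the eigenvalues of modulus at least $e^{-\beta}$. Let $\mathcal V_\beta$ be its finite-dimensional range. The projection commutes with every $P_t$.

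On $\mathcal V_\beta$, the map $t\mapsto P_t$ is pointwise continuous, so it is a matrix exponential. Its generator is $L$, since $\partial_tP_tf=LP_tf$. The space $\mathcal V_\beta$ is the direct sum of the constants and $\mathcal V_\beta\cap\ker m$. On the latter, the eigenvalues of $L$ satisfy $\mu\le-\operatorname{Re}z\le\beta$.

For every $\beta'>\beta$, with inverses taken on $\mathcal V_\beta$,

$$\|P_n(I-\Pi)\|\le Ce^{-\beta n},\qquad\|P_n^{-1}\Pi\|\le Ce^{\beta'n}.\tag{6.3}$$

### The nonlinear remainder

The next lemma shows that the nonlinearity contributes only at second order, globally in $E$. It needs no gradient estimate near $\partial E$. Constants in Lemmas 8 and 9 depend on $u$ only through upper bounds for $\ell$ and $1/\ell$.

**Lemma 8.** Let $\rho>0$ and $a,b\ge0$. Suppose that

$$\|u(t)-\ell\|\le ae^{-\rho t}\quad(t\ge0),\qquad\ell-a\le u_0\le\ell+a+bW.$$

Put $R=a^2+a^k+b$. Then, for every $\theta\in(0,1]$,

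$$-C_\theta ae^{-\rho t}W^\theta\le u(t)-\ell\le C_\theta ae^{-\rho t}W^\theta+be^{-2\rho t}W.\tag{6.4}$$

Moreover, for all $s,t\ge0$,

$$0\le u(t+s)-P_su(t)\le CRe^{-2\rho t}W.\tag{6.5}$$

*Proof.* By (6.1), there is a nonempty compact $K$ off which $N[W^\theta]\le-\rho W^\theta$ and $N[W]\le-2\rho W$. Put $C_\theta=\max_KW$.

The function $\ell+C_\theta ae^{-\rho t}W^\theta+be^{-2\rho t}W$ is a supersolution off $K$. It dominates $u$ on $K$ and at $t=0$. In the same way, $u+C_\theta ae^{-\rho t}W^\theta$ is a supersolution off $K$ that dominates the minimal solution $\ell$ on those sets. Property (M) gives (6.4).

Now fix $t$, take $\theta=1/k$, and put

$$f=\min\{u(t)-\ell,\ C_\theta ae^{-\rho t}W^{1/k}\}.$$

Then $|f|\le Cae^{-\rho t}W^{1/k}$, and

$$0<\ell+f\le u(t)\le\ell+f+be^{-2\rho t}W.$$

Since $k\ge2$, for $y\ge-\ell$ and $z\ge0$ we have

$$(\ell+y)^k\le\ell^k+k\ell^{k-1}y+C(y^2+|y|^k),\qquad z^{1/k}\le\ell+\frac{z-\ell^k}{k\ell^{k-1}}.$$

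Combine these with (5.3) and (5.4):

$$T_s(\ell+f)\le\ell+P_sf+CP_s(f^2+|f|^k)\le P_su(t)+C(a^2+a^k)e^{-2\rho t}W.$$

Subadditivity and (4.1) give the upper bound in (6.5). The lower bound is (5.3). ∎

**Lemma 9.** Under the hypotheses of Lemma 8, let $0<\beta<2\rho$. There is a real $f\in\mathcal V_\beta$ with

$$m(f)=\ell,\qquad\|f-\Pi u_0\|\le CR,\qquad\|u(t)-P_tf\|\le C(a+R)e^{-\beta t}.$$

*Proof.* Put $r_j=u(j+1)-P_1u(j)$. By (6.5), $\|r_j\|\le CRe^{-2\rho j}$. Define

$$f=\Pi u_0+\sum_{j\ge0}P_{j+1}^{-1}\Pi r_j .$$

By (6.3) with $\beta<\beta'<2\rho$, the series converges and has norm at most $CR$.

Since $u(n)=P_nu_0+\sum_{j<n}P_{n-1-j}r_j$ and $\Pi\ell=\ell$,

$$u(n)-P_nf=P_n(I-\Pi)(u_0-\ell)+\sum_{j<n}P_{n-1-j}(I-\Pi)r_j-\sum_{j\ge n}P_{j+1-n}^{-1}\Pi r_j .$$

By (6.3), this has norm at most $C(a+R)e^{-\beta n}$. Estimates (5.4) and (6.5) extend the bound to noninteger times. Integrating against $m$ and letting $t\to\infty$ gives $m(f)=\ell$. ∎

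### Conclusion

**(a)** By Theorem 1, the hypotheses of Lemma 8 hold for some $\rho>0$, with $a=b$ large. If $\beta<\min(2\rho,\mu)$, then $\mathcal V_\beta$ consists of constants. So Lemma 9 improves the rate from $\rho$ to $\beta$. Finitely many repetitions give (1.3) with any prescribed rate below $\mu$. Estimate (1.4) follows as before.

**(b)** Choose $\rho<\mu$ with $\beta<2\rho$, and take $f$ from Lemma 9. Put $\zeta=(f-\ell)/(\kappa\ell)\in\mathcal V_\beta\cap\ker m$. Locally uniformly,

$$h-c=\frac{u-\ell}{\kappa\ell}+O(e^{-2\rho t}).$$

Hence $z=h-c-P_t\zeta$ is locally $O(e^{-\beta t})$. By (5.1) and (a), $\partial_tz-Lz=Q(x,\nabla h)$ is locally $O(e^{-2\rho t})$. The gradient estimate in (S3) completes the proof.

**(c)** Choose $\mu<\beta<2\rho<2\mu$, with $\beta$ so close to $\mu$ that $\mathcal V_\beta=\mathcal V_\mu$.

There is a real $g\in C_c(E)$ for which $\Pi g$ is not constant. To see this, take an eigenfunction $\varphi$ of $P_1$ whose eigenvalue has modulus $e^{-\mu}$. Take compactly supported cutoffs $0\le\chi_j\uparrow1$. By (6.2), $P_1(\chi_j\varphi)\to P_1\varphi$ in $\mathcal B$. So $P_1\Pi(\chi_j\varphi)$ converges to the nonconstant function $P_1\varphi$. For large $j$, either the real or the imaginary part of $\chi_j\varphi$ serves as $g$.

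Let $u_0=1+\varepsilon g$ with $\varepsilon$ small. Then $v_0\in\hat v+C_c(E)$. By (4.7), the hypotheses of Lemma 8 hold with $a=O(\varepsilon)$, $b=0$, and a rate independent of $\varepsilon$. Each of the finitely many improvements in (a) preserves $a=O(\varepsilon)$ and $b=0$. So Lemma 9 applies at the chosen rate $\rho$ with $R=O(\varepsilon^2)$, and

$$f=1+\varepsilon\Pi g+O(\varepsilon^2).$$

For small $\varepsilon$ this is not constant, so $\zeta\ne0$.

Decompose $\zeta$ along the generalized eigenspaces of $L$. Each nonzero component of $e^{\mu t}P_t\zeta$ is a scalar of modulus one times a nonzero vector polynomial in $t$. Hence $\liminf e^{\mu t}\|P_t\zeta\|>0$. For a large compact $K$, the quantity $\max_K|\cdot|$ is an equivalent norm on the finite-dimensional space $\mathcal V_\beta$. Since $\beta>\mu$, part (b) gives (c). ∎

## 7. Proof of Theorem 4

Put $Y_s=h(T-s,X_s)$. By Itô's formula and (5.1),

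$$dY_s=-Q(X_s,\nabla h)\,ds+d\mathcal M_s,\qquad d\langle\mathcal M\rangle_s=|\nabla h|_A^2\,ds,$$

where $\mathcal M$ is a local martingale. Doob's inequality gives $S\le\frac{\bar\kappa}2J+2\sqrt J$. So it suffices to estimate $J$.

To bound $J(r+1)$, we may enlarge the interval of integration to $[0,t]$, where $t=T-r\ge1$.

Let $g=(c-h(0))^+\in L^p(m)$. By (5.3) and Jensen's inequality,

$$c-h(s)\le P_sg\qquad(s\ge0).\tag{7.1}$$

Thus $Y_s\ge c-\mathbb E_x[g(X_T)\mid\mathcal F_s]$. By (5.5), this lower bound is a uniformly integrable martingale. Localization and Fatou's lemma give

$$\frac\kappa2\,\mathbb E_x\int_0^t|\nabla h|_A^2(T-s,X_s)\,ds\le h(T,x)-P_th(r)(x).$$

Put $\Psi(y)=y/\ell-1-\log(y/\ell)\ge0$, so that $\kappa(h-c)=u/\ell-1-\Psi(u)$. By (5.5), for $x\in K$,

$$\kappa\big(h(T,x)-P_th(r)(x)\big)\le\frac{u(T,x)-P_tu(r)(x)}\ell+C_K\,m\big(\Psi(u(r))\big).\tag{7.2}$$

Let $E_r=\{u(r)<\ell/2\}$. Off $E_r$,

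$$\Psi(u(r))\le C\min\{|u(r)-\ell|,\ |u(r)-\ell|^2\}.\tag{7.3}$$

On $E_r$, (7.1) gives $\Psi(u(r))\le\kappa P_rg$.

*Under (G).* By (1.3) and (5.4), each of the following is $O(e^{-\rho r})$: the first term on the right of (7.2), the integral of $\Psi(u(r))$ off $E_r$, and $m(E_r)$.

The family $(P_rg)_r$ is uniformly $m$-integrable, because it consists of conditional expectations of identically distributed integrable variables under the stationary law. Hence the integral over $E_r$ tends to zero. For $p>1$, that integral is at most

$$\kappa\|g\|_{L^p(m)}\,m(E_r)^{1-1/p},$$

which decays exponentially.

*Under (G$_\infty$), with $p>1$.* Let $0<\rho<\mu$. The first term on the right of (7.2) is $O(e^{-2\rho r})$, by (6.5).

By (6.4) with $\theta=\frac12$, the right side of (7.3) is at most $Ce^{-2\rho r}W$.

The lower bound in (6.4) and Markov's inequality give $m(E_r)=O(e^{-\rho r/\theta})$ for every $\theta\in(0,1]$. Taking $\theta=(1-1/p)/2$ makes the integral over $E_r$ of order $e^{-2\rho r}$. ∎

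**The integrability hypothesis in [16].** Assume (R1), (R3) and (R5). Apply (5.4) with the Lyapunov function $\delta\phi_0$. Since $\hat v\le\phi_0$, this gives $e^{\kappa(\delta-1)\phi_0}\in L^1(m)$. Also $(\hat v-v_0)^+\le2\phi_0+C$. So Theorem 4 applies with every finite $p$.

## 8. Examples

In the first two examples, $H$ is given by (1.2) with $E=\mathbb R^d$, $A=I$, $B=0$, and any smooth $\bar A$ satisfying $\kappa I\le\bar A\le\bar\kappa I$.

**Condition (R4) excludes slowly confining potentials.** Let $V=-(1+|x|^2)^{q/2}$ with $0<q<2$. Then $\phi=0$ satisfies (G$_\infty$). So Theorems 1 and 3 apply to every $v_0$ bounded above, and Proposition 5(ii) gives uniqueness.

No choice of $\phi_0$ and $\psi_0$ satisfies (R1)–(R4). Under those conditions $\psi_0\le\hat v+C$, as noted after Assumption 2.8 of [16]. Hence $F[\delta\phi_0]\le C+\alpha\hat v$. By (2.2) on unit balls, it would follow that

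$$\sup_{B_1(x)}\hat v\ge-C(1+|x|^q).$$

On the other hand, $-\varepsilon(1+|x|^2)^{1/2+q/4}$ satisfies (G$_\infty$) for small $\varepsilon$. Theorem 1 then gives $\hat v\le C-\varepsilon|x|^{1+q/2}$. This is a contradiction, since $1+q/2>q$.

**Condition (G) is strictly weaker than (G$_\infty$).** Let $V$ be smooth and tend to zero at infinity, and suppose $\frac12\Delta+\kappa V$ has a positive $L^2$ eigenvalue $\Lambda$.

If $F[\chi]\le\lambda$, then $y=e^{\kappa\chi}>0$ satisfies $(\frac12\Delta+\kappa V)y\le\kappa\lambda y$. This forces $\kappa\lambda\ge\Lambda$. Thus $\lambda^*>0$, and (G) holds with $\phi=0$. Condition (G$_\infty$) fails for every $\phi$, because the constant in (2.2) is uniform over unit balls.

**Minimality cannot be dropped without a substitute.** Let $E=(0,1)$, $A=1$ and $\psi=(x(1-x))^{3/2}$. Take $H=\frac12p^2+V$ with $V=-\frac12(\psi''+\psi'^2)$.

Then $\phi=0$ satisfies (G$_\infty$), and $v\equiv\psi$ is a bounded solution of (1.1). The $L^\psi$-diffusion has bounded drift, so it leaves $E$ in finite time. By Theorem 1 and Section 5, this rules out $\lambda^*=0$. Hence $\lambda^*<0$, and $v-\lambda^*t$ diverges.
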